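\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H^2}
\newcommand\Sp{\mathbb S^2}
\newcommand\RP{\mathbb{RP}^2}
\newcommand\SL{\mathrm{SL}(3,\mathbb R)}
\newcommand\St[1]{\mathcal{RP}^2(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\title[Prescribing holonomy and branching]{Branched real projective structures\\ with prescribed holonomy and branching orders}
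\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which representations of a closed surface group into $\SL$ are holonomies of branched real projective structures with prescribed branching orders. In genus $g$ we solve this problem for every stratum of total order at least $6g-5$, hence for all but finitely many strata. If the image of the representation has more than two elements, the second Stiefel--Whitney class is the only obstruction, and the bound $6g-5$ is optimal. For non-Hitchin Anosov representations the optimal bound is $3g-3$, and there is a further obstruction: the total order is always at least $g-1$. Using pseudoholomorphic curves, we also geometrise every irreducible representation, conformally on any given Riemann surface, with total order at most $3g-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

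Let $S$ be a closed oriented surface of genus $g\ge2$. Faraco and Rungi introduced branched real projective structures on $S$ and proved that every representation $\rho\colon\pi_1(S)\to\SL$ is the holonomy of such a structure \cite{FR1}. These structures fall into strata $\St\mu$, where the \emph{signature} $\mu=(m_1,\dots,m_k)$ lists the orders of the branch points. Its \emph{degree} $\deg\mu=m_1+\dots+m_k$ is the total branching order. We say that $\rho$ is \emph{realised} in $\St\mu$ if it is the holonomy of a structure in that stratum. Faraco and Rungi asked for necessary and sufficient conditions for this to happen; see \cite[Question 1.3]{FR1} and \cite[\S1.1.2]{FR2}. Our first result answers the question for all but finitely many signatures in each genus. We denote by $w_2(\rho)\in\Z_2$ the second Stiefel--Whitney number of $\rho$.

\begin{thma}\label{thm:A}
Let $\rho\colon\pi_1(S)\to\SL$ be a representation whose image has more than two elements, and let $\mu$ be a signature with $\deg\mu\ge 6g-5$. Then $\rho$ is realised in $\St\mu$ if and only if
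\[
\deg\mu\equiv w_2(\rho)\pmod 2.
\]
In every genus, the statement becomes false if $6g-5$ is replaced by $6g-6$.
\end{thma}

The two excluded images, of orders one and two, are covered by the work of Le Fils on spherical metrics; see Remark \ref{rmk:finite}. Thus in this range of degrees the answer is known for every representation.

For complex projective structures, a parity condition is the only obstruction in \emph{every} stratum as soon as the representation is non-elementary. This is due to Gallo--Kapovich--Marden \cite{GKM} and Le Fils \cite{LF}. One might expect the same to hold for Zariski dense representations into $\SL$. Our second result shows that it does not: on an open set of representations, the amount of branching required grows linearly with the genus.

\begin{thma}\label{thm:B}
Let $\rho\colon\pi_1(S)\to\SL$ be Anosov and not Hitchin.
\begin{itemize}
\item[(i)] If $\rho$ is realised in $\St\mu$, then $\deg\mu\ge g-1$ and $\deg\mu\equiv g-1\pmod2$.
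\item[(ii)] If $\deg\mu\ge 3g-3$ and $\deg\mu\equiv g-1\pmod 2$, then $\rho$ is realised in $\St\mu$.
\item[(iii)] If $\rho$ fixes a point of $\RP$, then it is realised only in the strata listed in \textup{(ii)}.
\end{itemize}
\end{thma}

Part (iii) applies to the Fuchsian representations into $\mathrm{SL}(2,\R)\subset\SL$, so the bound in (ii) is optimal. The bound in (i) is optimal up to an additive error of two, by Proposition \ref{prop:affine}.

\subsection{Realisation into strata}
The realisation problem was previously solved for Hitchin representations in \cite{FR1}, where a general necessary condition is also given. For $0<\deg\mu<2g-2$, Faraco and Rungi used cyclic Higgs bundles to produce special families of representations realised in $\St\mu$ \cite[Corollary D]{FR2}. Here the representation is given in advance.

Branch points can always be split, so the main task is to construct structures with a single branch point. We start from a triangulation with one vertex and develop this vertex to a point $x$ of the sphere. Developing it to $-x$ gives a second structure with the same holonomy, whose triangles are complementary to those of the first. We do not control the branching order of either structure, but the sum of the two orders is exactly $12g-8$. The use of a sign symmetry is in the spirit of Smillie's proof of Milnor's inequality.

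\subsection{Geometrisation on a fixed Riemann surface}
The constructions of \cite{FR2}, which extend one of Baraglia, attach a conformal developing map to each member of a family of cyclic Higgs bundles. Conformal developing maps exist in much greater generality. Let $(E_\rho,\nabla)$ be the flat vector bundle of $\rho$.

\begin{thma}\label{thm:C}
Suppose that $\rho\colon\pi_1(S)\to\SL$ fixes no ray of $\R^3$. Let $X$ be a Riemann surface structure on $S$ and let $h$ be a Euclidean metric on $E_\rho$. Then there is a unit section $s$ of $E_\rho$ which defines a branched projective structure of degree at most $3g-2$, and such that $h(\nabla s,\nabla s)$ is conformal to $X$. In particular, $\rho$ is realised with exactly $n$ simple branch points whenever $n\ge3g-3$ and $n\equiv w_2(\rho)\pmod2$.
\end{thma}

One may take for $\rho$ any irreducible representation and for $h$ its harmonic metric. The bound is that of Nagata's theorem on sections of ruled surfaces \cite{Nag}. Our ruled surface is only almost complex, and the section comes from results of Taubes and Li--Liu. We do not claim that these structures are of hyperbolic affine sphere type.

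\subsection{Anosov representations and the limit curve}
The congruence in Theorem \ref{thm:B}(i) is equivalent to the formula $w_2(\rho)\equiv g-1$, proved independently by Faraco--Rungi \cite{FR2}, Kassel--Nolte \cite{KN} and Brum--Carvajales--Potrie \cite{BCP}. We obtain it, together with the inequality, by showing that $\frac12(\deg\mu-g+1)$ is a non-negative intersection number.

As in \cite{BCP}, we work with the lift of the limit curve to the sphere. For the lower bounds we cut the surface along the preimage of this curve. This adapts the method of Goldman \cite{Gol} and Calsamiglia--Deroin--Francaviglia \cite{CDF} for complex projective structures with Fuchsian holonomy. For the existence statement we develop an explicit graph into the limit curve. We never deform $\rho$ to a reducible representation; whether this can be done through Anosov representations is a question of Barbot which we do not address.

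Our results do not give a complete answer in the finitely many strata of degree below $6g-5$. In \S\ref{ssec:small} we show that the answer there is not determined by the connected component of $\rho$. Theorems \ref{thm:B} and \ref{thm:C} suggest the following.

\begin{ques}
If $\rho$ has infinite image, can $6g-5$ be replaced by $3g-3$ in Theorem \ref{thm:A}?
\end{ques}

\subsection{Structure of paper}
In \S\ref{sec:basics} we fix conventions and recall three standard surgeries. Theorem \ref{thm:A} is proved in \S\ref{sec:large}, Theorem \ref{thm:C} in \S\ref{sec:holomorphic} and Theorem \ref{thm:B} in \S\ref{sec:anosov}. The three proofs are independent of one another.

\section{Branched real projective structures on surfaces}\label{sec:basics}

\subsection{Basic definitions}
Write $\Gamma=\pi_1(S)$, and let $\Sp$ be the oriented sphere of rays in $\R^3$. The group $\SL$ preserves its orientation, whereas the antipodal map reverses it.

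\begin{defn}
A \emph{developing map} for $\rho$ is a continuous $\rho$-equivariant map $f\colon\widetilde S\to\Sp$ which near each point has the form $z\mapsto z^{m+1}$, with $m\ge0$, in orientation-preserving topological charts. The integer $m$ is the \emph{order} of the point. The \emph{signature} of $f$ is the list of the non-zero orders of the points of $S$.
\end{defn}

Composing $f$ with $\Sp\to\RP$ gives the atlas of a branched real projective structure with holonomy $\rho$, in the sense of \cite[\S2.1]{FR2}. Conversely, the $\RP$-valued developing map of such a structure has exactly one orientation-preserving lift $f$ to $\Sp$. This lift is equivariant, because $\rho(\gamma)^{-1}\circ f\circ\gamma$ is also an orientation-preserving lift. Hence $\rho$ is realised in $\St\mu$ if and only if it has a developing map of signature $\mu$.

After precomposing with a homeomorphism of $S$ isotopic to the identity, we may assume that $f$ and the charts above are smooth. Precomposing $\rho$ with the automorphism induced by an orientation-preserving homeomorphism of $S$ does not change the strata in which it is realised.

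\subsection{Sections of the sphere bundle}
Let $M=(\widetilde S\times\Sp)/\Gamma$ be the flat sphere bundle of $\rho$, and let $F\in H_2(M;\Z)$ be the class of a fibre. An equivariant map $f\colon\widetilde S\to\Sp$ is the same thing as a section $s_f$ of $M$. We use the same letter for a section and its homology class.

\begin{lem}\label{lem:euler}
Any two sections of $M$ satisfy $2\,s\cdot s'=s^2+s'^2$. If $f$ is a developing map of signature $\mu$, then
\begin{equation}\label{eq:euler}
s_f^2=\deg\mu+2-2g\qquad\text{and}\qquad\deg\mu\equiv w_2(\rho)\pmod2.
\end{equation}
\end{lem}

\begin{proof}
The class $s-s'$ is a multiple of $F$, so its square vanishes. This is the first identity. The number $s_f^2$ is the Euler number of the plane bundle $V=(f^*T\Sp)/\Gamma$. The morphism $df\colon TS\to V$ is an orientation-preserving isomorphism away from the branch points, and it has a zero of index $m$ at a point of order $m$. This gives the formula for $s_f^2$. The congruence follows from $E_\rho\cong V\oplus\underline\R$.
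\end{proof}

\subsection{Surgeries}\label{ssec:surgeries}
The following operations are classical for complex projective structures; see \cite{GKM,CDF,LF}. They are purely topological. Each is performed equivariantly and preserves the holonomy.

\emph{Moving a branch point.} Let $U$ be a small closed disc around a branch point, which $f$ maps onto a disc $U'$ as $z\mapsto z^{n+1}$. Compose $f|_U$ with a homeomorphism of $U'$ which is the identity on the boundary. In this way the image of the branch point can be moved off any given nowhere dense set.

\emph{Splitting a branch point.} Suppose that $n=m_1+\dots+m_k$. Choose distinct points $z_1,\dots,z_k$ close to $0$, and let $P$ be the polynomial with $P(0)=0$ and $P'=(n+1)\prod(z-z_i)^{m_i}$. The preimage under $P$ of the closed unit disc is a disc whose boundary covers the unit circle $n+1$ times. We may therefore replace $f|_U$ with $P$, obtaining branch points of orders $m_1,\dots,m_k$.

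\emph{Bubbling.} Let $a$ be an embedded arc or a simple based loop in $S$. We call $a$ \emph{admissible} if its interior contains no branch point and a lift $\widetilde a$ is a closed arc on which $f$ is injective. Cut $S$ along $a$ and insert a bigon, mapped onto the sphere slit along $f(\widetilde a)$. The order of each endpoint of $a$ increases by one. If $a$ is a loop, the order of its base point increases by two, and each side of the bigon is again an admissible loop.

Repeated bubbling followed by a splitting gives the following.

\begin{lem}\label{lem:reduction}
Suppose that $\rho$ has a developing map which has order $n\ge0$ at a point $p\in S$, is unbranched elsewhere, and has an admissible loop based at $p$. Then $\rho$ is realised in $\St\mu$ whenever $\deg\mu\ge n$ and $\deg\mu\equiv n\pmod2$.\qed
\end{lem}

\section{Realisation in strata of large degree}\label{sec:large}

Fix $p\in S$ and a lift $\widetilde p$. In this section a \emph{triangulation} is a system of $6g-3$ simple loops at $p$, disjoint away from $p$, which cuts $S$ into $4g-2$ triangles. There are $12g-6$ corners at $p$. Every edge borders two distinct triangles. Otherwise, by orientability, two sides of a triangle would be folded together, and the corner between them would be the only corner at $p$.

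\subsection{Triangulations without trivial edges}
Give the vertex $\gamma\widetilde p$ of the lifted triangulation the \emph{label} $\rho(\gamma)$. An edge is \emph{trivial} if the two ends of one, and hence of each, of its lifts have the same label.

\begin{lem}\label{lem:triangulation}
If $\rho(\Gamma)$ has more than two elements, then some triangulation has no trivial edge.
\end{lem}

\begin{proof}
Choose a triangulation with as few trivial edges as possible.

\begin{claim}
If a triangle $T$ of $\widetilde S$ has a trivial side, then every adjacent triangle has the same set of labels as $T$.
\end{claim}

Let $e$ be a trivial side of $T$, with ends labelled $A$, and let $B$ be the label of the third vertex. Let $T'$ be the triangle on the other side of $e$. Its third label is also $B$, since otherwise flipping $e$ would reduce the number of trivial edges. If $A=B$, this applies to all three sides and proves the claim.

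Suppose that $A\ne B$, and let $T''$ be adjacent to $T$ along a non-trivial side $e'$. Assume that the third label $E$ of $T''$ is neither $A$ nor $B$. Then $T''$ has no trivial side, so $T,T',T''$ project to three distinct triangles of $S$. Erasing $e$ and $e'$ leaves a pentagon in which exactly one corner is labelled $E$. The two diagonals issuing from that corner are non-trivial. Using them in place of $e$ and $e'$ reduces the number of trivial edges, a contradiction. This proves the claim.

A triangle has a trivial side exactly when it carries at most two labels. If one such triangle existed, the claim and the connectedness of $\widetilde S$ would show that all triangles carry these same labels. Then $\rho(\Gamma)$ would have at most two elements.
\end{proof}

\subsection{Two complementary structures}

\begin{prop}\label{prop:pair}
Suppose that some triangulation has no trivial edge. Then $\rho$ has two developing maps, each unbranched away from $p$ and with an admissible loop at $p$, whose orders $n_+$ and $n_-$ at $p$ satisfy
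\[
n_++n_-=12g-8.
\]
\end{prop}

\begin{proof}
An element of $\SL$ other than the identity is not scalar, so its eigenvectors form a closed nowhere dense subset of $\Sp$. There are finitely many edges in $S$. Hence we can choose $x\in\Sp$ such that, when $\gamma\widetilde p$ is sent to $\rho(\gamma)x$, the two ends of each edge go to points which are neither equal nor antipodal. Map each edge homeomorphically onto the shorter great circle arc between these points. This can be done equivariantly, because the shorter arc consists of the positive linear combinations of its endpoints.

Call a triangle \emph{flat} if the image of one of its vertices lies on the image of the opposite side, which we then call its \emph{long side}. The boundary of a flat triangle develops along an arc and back. The boundary of any other triangle develops homeomorphically onto a Jordan curve, which is either the boundary of a spherical triangle or a whole great circle.

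For a flat triangle $T$ of $S$, let $T^*\ne T$ be the triangle across its long side. The cycles of the partially defined map $T\mapsto T^*$ are pairwise disjoint and have length at least two. We can therefore colour the flat triangles red and blue so that every cycle contains both colours.

\emph{The first structure.} We first eliminate the blue triangles. Starting from a blue triangle and iterating $T\mapsto T^*$, we reach a triangle which is not blue after finitely many steps. Erase the long sides of the blue triangles, in increasing order of this number of steps. No edge is erased twice, since there is no blue cycle of length two. Each erasure attaches a blue triangle to a polygon containing a triangle which is not blue. It replaces one side of that polygon by two sides which together have the same developed image.

At the end, $S$ is decomposed into polygons. Each contains exactly one triangle which is not blue, and its boundary develops along the same path as the boundary of that triangle. Extend the map over the polygons, equivariantly and preserving orientation, as follows.
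\begin{itemize}
\item If the path is a Jordan curve, map the polygon homeomorphically onto the closed disc on the left of the curve.
\item If the path runs along an arc and back, map the interior of the polygon homeomorphically onto the complement of the arc.
\end{itemize}
The resulting map $f_+$ is a local homeomorphism in the interior of each polygon. The same holds at interior points of the remaining edges, because the two sides of an edge are sent to the two sides of its image. Around $\widetilde p$, consecutive corners are sent to consecutive sectors of positive angle at $x$. Thus $f_+$ is a developing map, and the sum of these angles is $2\pi(n_++1)$. At most $4g-2$ of the $6g-3$ edges have been erased, and each remaining edge is an admissible loop.

We distribute the total angle among the $12g-6$ corners at $\widetilde p$ of the original triangulation, assigning to the $j$-th corner an angle $\theta_j$:
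\begin{itemize}
\item in a triangle which is not flat, $\theta_j$ is the angle at $x$ of the disc on the left of the developed boundary;
\item in a flat triangle, $\theta_j=\pi$ at the corner opposite the long side;
\item at the other two corners, $\theta_j=2\pi$ if the triangle is red and $\theta_j=0$ if it is blue.
\end{itemize}
Attaching a blue triangle to a polygon creates one corner of angle $\pi$ and leaves the other angles unchanged. Therefore
\begin{equation}\label{eq:plus}
2\pi(n_++1)=\sum_j\theta_j.
\end{equation}

\emph{The second structure.} Repeat the construction with $-x$ in place of $x$ and with the two colours exchanged. The developed edges are the antipodal images of the previous ones. The antipodal map is an orientation-reversing isometry, so it sends the disc on the right of a Jordan curve to the disc on the left of the image curve. Hence in all three cases above the new angle is $2\pi-\theta_j$, and
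\begin{equation}\label{eq:minus}
2\pi(n_-+1)=\sum_j(2\pi-\theta_j).
\end{equation}
Adding \eqref{eq:plus} and \eqref{eq:minus} gives $n_++n_-+2=12g-6$.
\end{proof}

\subsection{Main result and optimality}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The congruence is necessary by Lemma \ref{lem:euler}. Conversely, Lemma \ref{lem:triangulation} and Proposition \ref{prop:pair} give a developing map as in Lemma \ref{lem:reduction}, with $n\le6g-4$. By Lemma \ref{lem:euler}, $n\equiv w_2(\rho)$. If $\deg\mu\ge6g-5$ and $\deg\mu\equiv w_2(\rho)$, then $\deg\mu-n$ is even and at least $-1$. It is therefore non-negative, and Lemma \ref{lem:reduction} applies.

For optimality we use the Riemann--Hurwitz obstruction, as in \cite{LF}. Suppose that $\rho(\Gamma)$ has finite order $N$. A developing map of signature $\mu$ descends to a branched covering $\widetilde S/\ker\rho\to\Sp$ of degree $\frac N2(\deg\mu+2-2g)$. This degree is at least every local degree, so
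\begin{equation}\label{eq:hurwitz}
N(\deg\mu+2-2g)\ge2(\max_i m_i+1).
\end{equation}
Let $\rho$ be the composition of a surjection $\Gamma\to\Z$ with the map sending $1$ to a rotation of order three. Then $w_2(\rho)=0$. The signature $\mu=(6g-6)$ has even degree, but \eqref{eq:hurwitz} would read $12g-12\ge12g-10$.
\end{proof}

\begin{rmk}\label{rmk:finite}
If $N\le2$, then \eqref{eq:hurwitz} fails for every signature with a single entry, so the hypothesis on the image is needed. A representation with finite image is conjugate into $\mathrm{SO}(3)$, and its developing maps are those of spherical cone metrics. By \cite[Theorem 1.1]{LF}, it is realised in a stratum of degree at least $2g-1$ if and only if $\deg\mu\equiv w_2(\rho)$ and \eqref{eq:hurwitz} holds.
\end{rmk}

\section{Geometrisation via pseudoholomorphic sections}\label{sec:holomorphic}

\subsection{Curves in ruled surfaces}
We use the following consequence of the wall-crossing formula of Li--Liu \cite{LL1} and of the correspondence between Seiberg--Witten and Gromov invariants \cite{Tau,LL2}. See \cite[\S2.4]{Zh} for the formulation with an arbitrary tamed almost complex structure.

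\begin{thm}[Taubes, Li--Liu]\label{thm:SW}
Let $M$ be an oriented sphere bundle over $S$ with fibre class $F$. Let $J$ be an almost complex structure on $M$ which is tamed by a symplectic form and for which the fibres are holomorphic, and let $K_J$ be its canonical class. Suppose that $A\in H_2(M;\Z)$ satisfies $A^2-K_J\cdot A\ge0$ and $A\cdot F\ne-1$. Then $A$ or $K_J-A$ is a sum, with positive integer coefficients, of classes of closed irreducible $J$-holomorphic curves.
\end{thm}

Indeed, the wall-crossing number of $A$ is $\pm(1+A\cdot F)^g$, so the Seiberg--Witten invariants of $A$ and $K_J-A$ cannot both vanish.

We also need a standard local fact.

\begin{lem}\label{lem:stoilow}
Let $f$ be a non-constant smooth map from a connected Riemann surface $(Y,j)$ to an oriented surface. Suppose that $df_y\circ j=J_y\circ df_y$ for all $y$, where $J_y$ is a positively oriented complex structure on the tangent plane at $f(y)$ which depends continuously on $y$. Then $f$ has locally the form $z\mapsto z^{m+1}$ in orientation-preserving topological charts.
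\end{lem}

\begin{proof}
In local coordinates, $|f_{\bar z}|\le k|f_z|$ on each compact set, for some $k<1$. By the Sto\"ilow factorisation theorem \cite[\S5.5]{AIM}, $f$ is locally a quasiconformal homeomorphism followed by a holomorphic map. In particular, the set of points near which $f$ is constant is open and closed, and hence empty.
\end{proof}

\subsection{Construction of conformal developing maps}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The metric $h$ identifies $\pi\colon M\to X$ with the unit sphere bundle of $E_\rho$, so each fibre is an oriented round sphere. The flat connection splits $TM$ into the vertical tangent bundle and a copy of $\pi^*TX$. Let $J$ be the direct sum of their complex structures. The fibres and the projection $\pi$ are then $J$-holomorphic.

Choose a metric connection on the vertical tangent bundle which restricts to the Levi-Civita connection on each fibre. Its curvature gives a closed $2$-form $\eta$ on $M$ which restricts to the area form of each fibre. If $\omega_X$ is an area form on $X$, then $\eta+t\,\pi^*\omega_X$ tames $J$ for large $t$.

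The classes $A$ with $A\cdot F=1$ are the classes $s_0+kF$, where $s_0$ is a fixed section and $k\in\Z$. They satisfy $A^2=s_0^2+2k$, and the splitting of $TM$ gives $-K_J\cdot A=2-2g+A^2$. Choose $k$ so that $A^2\in\{g-1,g\}$. Then
\[
A^2-K_J\cdot A=2(A^2+1-g)\ge0,
\]
and Theorem \ref{thm:SW} applies.

Since $\pi$ is holomorphic, every $J$-holomorphic curve has non-negative degree over $X$, and an irreducible curve of degree zero is a fibre. As $(K_J-A)\cdot F=-3$, it is the class $A$ which is a sum of holomorphic curves. Exactly one of these has positive degree, and it has degree and multiplicity one. Its normalisation maps biholomorphically onto $X$, so it is a smooth $J$-holomorphic section $s$. Thus $A=s+bF$ with $b\ge0$, and
\[
s^2=A^2-2b\le g.
\]

The section $s$ being holomorphic means that $\nabla s\colon TX\to s^\perp$ is complex linear. In particular, $h(\nabla s,\nabla s)$ is conformal to $X$. The corresponding equivariant map $f\colon\widetilde S\to\Sp$ is not constant, because $\rho$ fixes no ray. By Lemma \ref{lem:stoilow} it is a developing map, and by \eqref{eq:euler} its signature has degree
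\[
n_0=s^2+2g-2\le3g-2.
\]
Finally, let $n\ge3g-3$ with $n\equiv w_2(\rho)$. Then $n-n_0$ is even and at least $-1$, hence non-negative. Split the branch points of $f$ into simple ones, and bubble along $(n-n_0)/2$ short disjoint arcs which avoid them.
\end{proof}

\section{Anosov representations into $\SL$}\label{sec:anosov}

\subsection{The limit curve}\label{ssec:curve}
Fix a hyperbolic metric on $S$ and identify $\widetilde S$ with $\HH$. We use the following properties of an Anosov representation $\rho$; see \cite{Lab,Bar}. There are continuous equivariant maps $\xi_1$ and $\xi_2$ from $\partial\HH$ to the lines and to the planes of $\R^3$, such that
\begin{equation}\label{eq:transverse}
\xi_1(t)\subset\xi_2(t')\quad\text{if and only if}\quad t=t'.
\end{equation}
For $\gamma\neq1$ with attracting and repelling fixed points $\gamma^\pm$, the matrix $\rho(\gamma)$ has attracting line $\xi_1(\gamma^+)$ and repelling plane $\xi_2(\gamma^-)$. If $\rho$ is not Hitchin, the simple closed curve $\xi_1(\partial\HH)$ is not null-homotopic in $\RP$ \cite[Corollary 6.6]{Bar}.

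From now until the end of \S\ref{ssec:construction}, $\rho$ is Anosov and not Hitchin. The preimage of the limit curve in $\Sp$ is then a single Jordan curve $C$, and there is an equivariant double covering
\[
q\colon C\to\partial\HH.
\]
We orient $C$ so that $q$ runs \emph{clockwise}. Let $D^+$ and $D^-$ be the open discs on the left and on the right of $C$. The group $\Gamma$ preserves the orientations of both $C$ and $\Sp$, so it preserves each disc. The antipodal map acts freely on $C$, so it preserves the orientation of $C$ and exchanges the two discs.

The circle bundle $(\HH\times\partial\HH)/\Gamma$ is the unit tangent bundle $T^1S$. Thus $q$ induces a map from $P=(\HH\times C)/\Gamma$ to $T^1S$ of degree $-2$ on each fibre, and $P$ has Euler number $g-1$. By the Schoenflies theorem and the Alexander trick, the disc bundle $(\HH\times\overline{D^+})/\Gamma$ is isomorphic to the fibrewise cone over $P$. The cone points form a continuous section $s_+$ of $M$, with
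\begin{equation}\label{eq:splus}
s_+^2=g-1.
\end{equation}

\subsection{Lower bounds for the branching}

\begin{prop}\label{prop:positive}
Every developing map $f$ for $\rho$ satisfies $s_f\cdot s_+\ge0$.
\end{prop}

\begin{proof}
Moving the branch points does not change the class of $s_f$, so we may assume that none of them is sent to $C$. Then $S^+=f^{-1}(\overline{D^+})/\Gamma$ is a compact subsurface of $S$, possibly empty. After an isotopy of $S$, its boundary is smooth.

Along $\partial S^+$ the section $s_f$ takes values in $P$, and $s_f\cdot s_+$ is the Euler number of $P|_{S^+}$ relative to this boundary section. Its image in $T^1S$ is the unit vector field $V$ which, at a point $y\in\HH$, points towards $q(f(y))$. Give each component $b$ of $\partial S^+$ the boundary orientation, and let $w(b)$ be the number of anticlockwise turns of $V$ relative to the tangent vector of $b$. The Poincar\'e--Hopf formula gives
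\begin{equation}\label{eq:PH}
-2\,s_f\cdot s_+=\sum_{\Sigma}\Big(\chi(\Sigma)+\sum_{b\subset\partial\Sigma}w(b)\Big),
\end{equation}
where $\Sigma$ ranges over the components of $S^+$.

Since $f$ preserves orientation, it runs along $C$ in the positive direction on each lift of $b$. Hence $q\circ f$ moves strictly clockwise.

Suppose that $b$ is null-homotopic, and lift it to a simple closed curve in $\HH$. In the trivialisation $T^1\HH=\HH\times\partial\HH$, the field $V$ has degree at most $-2$ and the tangent field has degree $\pm1$. So $w(b)\le-1$.

Suppose that $b$ is essential, and let $\gamma$ generate the stabiliser of a lift, in the direction of its orientation. The field $V_0$ pointing towards $\gamma^+$ is defined on the annulus $\HH/\langle\gamma\rangle$. In this annulus $b$ is isotopic to the closed geodesic, to which $V_0$ is tangent. Thus $w(b)$ is the winding number of $V$ relative to $V_0$. This is the signed number of times that $q\circ f$ passes through $\gamma^+$ in one period. Every passage is clockwise, so $w(b)\le0$.

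If $\Sigma$ is a disc, then $\chi(\Sigma)=1$ and its boundary is null-homotopic. Otherwise $\chi(\Sigma)\le0$. In both cases the contribution of $\Sigma$ to \eqref{eq:PH} is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, parts (i) and (iii)]
Let $f$ be a developing map of signature $\mu$. By Lemma \ref{lem:euler} and \eqref{eq:splus},
\[
\deg\mu=g-1+2\,s_f\cdot s_+.
\]
Together with Proposition \ref{prop:positive}, this proves (i).

Suppose that $\rho$ fixes a point of $\RP$. This point is not on the limit curve, because $\Gamma$ fixes no point of $\partial\HH$. Exactly one of its two lifts lies in $D^-$, and this lift $v$ is fixed by $\Gamma$. The constant map with value $v$ defines a section $s_-$ disjoint from $s_+$, so $s_-^2=1-g$ by Lemma \ref{lem:euler}. The number $s_f\cdot s_-$ counts the points of $f^{-1}(v)/\Gamma$ with their local degrees, which are positive. Therefore
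\[
0\le2\,s_f\cdot s_-=(\deg\mu+2-2g)+(1-g)=\deg\mu-(3g-3).
\]
With the congruence in (i), this proves (iii).
\end{proof}

\subsection{A graph with one vertex}\label{ssec:graph}
We now prepare the construction of a structure with a single branch point of order $3g-3$. Nothing in this subsection depends on $\rho$.

Set $r=3g-2$. Take a quadrilateral whose corners are numbered $1,r,2,3$ in anticlockwise order. For $1\le j\le g-2$, take a triangle whose corners are numbered $3j+1,3j+2,3j+3$ in anticlockwise order. We call these $g-1$ polygons \emph{black}. Orient each side so that its polygon lies on its left, and let $a_i$ be the side which starts at corner $i$. Write $c=a_1$.

Identify all the corners to one point $p$, around which they appear in the anticlockwise order $1,\dots,r$. Thickening gives a connected oriented surface $N$ with $\chi(N)=1-r+(g-1)=2-2g$. Along $\partial N$, an edge ending at corner $k$ is followed by $a_{k+1}$, with indices modulo $r$. Hence $N$ has two boundary components, which run along
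\[
c\qquad\text{and}\qquad a_r\,a_3\,a_2\prod_{j=1}^{g-2}\big(a_{3j+1}\,a_{3j+3}\,a_{3j+2}\big).
\]
Joining them by an annulus gives a closed oriented surface of genus $g$, which we identify with $S$. The edges form a graph $\mathcal G\subset S$ whose faces are the black polygons and one \emph{white} annulus. Every edge has a black face on its left and the white face on its right. The loop $c$ is non-separating.

The ends of the edges appear around $p$ in the anticlockwise order
\[
c,\quad a_3,\,a_2,\,a_r,\,a_3,\,a_2,\quad a_4,\,a_6,\,a_5,\,a_4,\,a_6,\,a_5,\quad\dots,\quad a_r,\quad c,
\]
with one block of six for each triangle. In particular, all other edges meet $p$ on the left of $c$. Each $a_i\ne c$ has intersection number $\pm1$ with some $a_j$, whereas $c$ has intersection number zero with every $a_j$. So no $a_i\ne c$ is homologous to a multiple of $c$.

Let $\widetilde{\mathcal G}$ be the preimage of $\mathcal G$ in $\HH$. We call the components of the preimage of $c$ \emph{lines}. Let $\widetilde c$ be the line through a lift $\widetilde p$ of $p$. We also write $c$ for the element of $\Gamma$ which translates $\widetilde c$ forwards by one edge. Let $I_L$ and $I_R$ be the components of $\partial\HH\setminus\{c^\pm\}$ on the left and on the right of $\widetilde c$. Let $W$ be the open white strip adjacent to $\widetilde c$ on its right. Its other boundary is a $c$-invariant bi-infinite edge path $\beta$.

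\begin{lem}\label{lem:graph}
There is an equivariant map $z\colon\widetilde{\mathcal G}\to\partial\HH$ such that:
\begin{itemize}
\item[(i)] each edge is mapped homeomorphically onto an arc, in the clockwise direction;
\item[(ii)] the boundary of each black polygon makes exactly two turns;
\item[(iii)] the paths $\widetilde c$ and $\beta$ are mapped homeomorphically onto $I_L$ and $I_R$ respectively.
\end{itemize}
\end{lem}

\begin{proof}
Each vertex $v$ lies on exactly one line. Let $R_v$ be the forward ray from $v$ along that line, and let $z^0(v)\in\partial\HH$ be its endpoint. Distinct lines are disjoint and have no common endpoint.

Let $a$ be an edge from $v$ to $w$ which is not contained in a line. Its projection is not homologous to a multiple of $c$, so $v$ and $w$ lie on distinct lines. Thus $L(a)=R_v\cup a\cup R_w$ is a properly embedded path from $z^0(v)$ to $z^0(w)\ne z^0(v)$. The ideal boundary of its left side is the closed clockwise arc $I(a)$ from $z^0(v)$ to $z^0(w)$.

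The rays from the three vertices of a black triangle are pairwise disjoint, and they meet the triangle only at their initial points. Their endpoints are therefore in anticlockwise order, and the three clockwise arcs $I(a)$ make two turns in total.

Let $v_1,v_2,v_3,v_4$ be the vertices of a black quadrilateral, where the edge from $v_1$ to $v_2$ lies in a line. Then $z^0(v_1)=z^0(v_2)$, and the lines through $v_2,v_3,v_4$ are distinct. The same argument, applied to their rays, shows that the arcs of the three other sides make two turns.

The corners of $W$ along $\beta$ lie on the left of the lines through their vertices, whereas $W$ lies on the right of $\widetilde c$. Hence no vertex of $\beta$ is on $\widetilde c$. If $a$ is an edge of $\beta$, it follows that $L(a)$ lies on the right of $\widetilde c$ and has its endpoints in $I_R$. The connected set $W\cup\widetilde c$ is disjoint from $L(a)$ and lies on its right. So $I(a)$ contains neither $c^+$ nor $c^-$, and $I(a)\subset I_R$.

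We have $z^0(\gamma\widetilde p)=\gamma c^+$. Choose $t\in I_L$ close to $c^+$, put $z(\gamma\widetilde p)=\gamma t$, and map the edges equivariantly onto clockwise arcs. The arc $I_L$ runs clockwise from $c^-$ to $c^+$. Hence the edge from $\widetilde p$ to $c\widetilde p$ is sent to a short arc in $I_L$. Any given edge $a$ not contained in a line is sent to an arc close to $I(a)$.

There are finitely many black polygons modulo $\Gamma$, and finitely many edges of $\beta$ modulo $\langle c\rangle$. So for $t$ close enough to $c^+$, properties (i) and (ii) hold, and we have $z(\widetilde c)\subset I_L$ and $z(\beta)\subset I_R$. On both paths $z$ is strictly monotone and commutes with $c$, which gives (iii).
\end{proof}

\subsection{Structures with a single branch point}\label{ssec:construction}
The next step is to lift $z$ to the curve $C$. A \emph{spin action} is an action of $\Gamma$ on the connected double cover of $\partial\HH$ which covers the action on $\partial\HH$. Equivalently, it is a lift of the Fuchsian group to $\mathrm{SL}(2,\R)$. The group $H^1(S;\Z_2)$ acts simply transitively on spin actions, by twisting with the deck involution. The action of $\rho$ on $C$ is a spin action.

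We use the following classical description; see \cite[Chapter 1]{Nat}. Spin actions correspond bijectively to the quadratic forms $Q\colon H_1(S;\Z_2)\to\Z_2$, that is, to the functions with $Q(a+b)=Q(a)+Q(b)+a\cdot b$. A non-separating simple closed curve $a$ has $Q(a)=1$ exactly when it acts on the double cover with fixed points, or equivalently has positive trace. Twisting by $\chi\in H^1(S;\Z_2)$ replaces $Q$ with $Q+\chi$. Two forms are related by an orientation-preserving homeomorphism of $S$ if and only if they have the same Arf invariant $\sum Q(x_i)Q(y_i)$, where $(x_i,y_i)$ is any symplectic basis.

\begin{lem}\label{lem:spin}
After precomposing $\rho$ with the automorphism induced by an orientation-preserving homeomorphism of $S$, the map $z$ has a $\rho$-equivariant lift $\widehat z\colon\widetilde{\mathcal G}\to C$.
\end{lem}

\begin{proof}
The map $z$ is a section of $T^1S$ over $\mathcal G$. A spin action defines a fibrewise double cover of $T^1S$, whose pull-back by $z$ is classified by an element $o\in H^1(\mathcal G;\Z_2)$. An equivariant lift exists if and only if $o=0$. Twisting by $\chi$ adds $\chi|_{\mathcal G}$ to $o$.

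By Lemma \ref{lem:graph}(ii), $o$ vanishes on the boundaries of the black polygons. It therefore lies in $H^1(N;\Z_2)\subset H^1(\mathcal G;\Z_2)$. The surface $N$ is the complement of a non-separating annulus parallel to $c$. So the restriction $H^1(S;\Z_2)\to H^1(N;\Z_2)$ is onto, and its kernel is generated by $a\mapsto c\cdot a$. Hence exactly two spin actions have $o=0$, and their forms are related by $Q'(a)=Q(a)+c\cdot a$.

For either action, the lift of $z|_{\widetilde c}$ is a homeomorphism onto a $c$-invariant arc above $I_L$. The element $c$ fixes the endpoints of this arc, so $Q(c)=1$. Computing in a symplectic basis with $x_1=c$ shows that $Q$ and $Q'$ have different Arf invariants. One of them has the same invariant as the form of $\rho$. Precomposing $\rho$ with a homeomorphism of $S$ pulls back its form, so we may assume that the form of $\rho$ is $Q$ or $Q'$.
\end{proof}

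\begin{proof}[Proof of Theorem \ref{thm:B}, part (ii)]
We may assume that $\rho$ is as in Lemma \ref{lem:spin}. We extend $\widehat z$ to a developing map $f$.

The boundary of each black polygon is mapped homeomorphically onto $C$, in the positive direction. By the Schoenflies theorem, this map extends to an orientation-preserving homeomorphism from the polygon onto $\overline{D^+}$. We choose the extensions equivariantly.

Next consider the white strip $W$. The four points above $c^\pm$ cut $C$ into four open arcs, which lie alternately above $I_L$ and $I_R$. By Lemma \ref{lem:graph}(iii), $\widehat z$ maps $\widetilde c$ and $\beta$ onto two of these arcs, $J_L$ above $I_L$ and $J_R$ above $I_R$. They are invariant under $\rho(c)$, and they have a common endpoint $e$, which is fixed by $\rho(c)$.

Let $\gamma\in\{c,c^{-1}\}$ be such that $q(e)=\gamma^+$. Let $H$ be the open hemisphere containing $e$ and bounded by the plane $\xi_2(\gamma^-)$. By \eqref{eq:transverse}, $C$ meets $\partial H$ only at the two points above $\gamma^-$. As $C$ is antipodally symmetric, it follows that
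\[
C\cap H=J_L\cup\{e\}\cup J_R.
\]
Regard $H$ as a vector space with origin $e$. Then $\rho(\gamma)$ acts on it as an orientation-preserving linear contraction, so $(H\setminus\{e\})/\langle\rho(c)\rangle$ is a torus. The arcs $J_L$ and $J_R$ project to disjoint essential simple closed curves, which cut this torus into two annuli. One of the annuli is the quotient of the strip
\[
Y=(\overline{D^-}\cap H)\setminus\{e\}.
\]

Let $\overline W$ be the strip $W$ completed by its two boundary paths. The map $\widehat z$ is a $\langle c\rangle$-equivariant homeomorphism from $\partial\overline W$ to $\partial Y$. Both strips lie on the right of their oriented boundaries, and both have compact annuli as quotients. Therefore $\widehat z$ extends to an equivariant orientation-preserving homeomorphism $\overline W\to Y$. Translating by $\Gamma$ defines $f$ on all the white strips.

The map $f$ is a local homeomorphism in the interior of each face. It is also one across each edge, since the black side goes to $D^+$ and the white side goes to $D^-$. At a vertex, $r$ black corners alternate with $r$ white ones. In a topological chart which straightens $C$, these are mapped alternately onto upper and lower half-discs. So $f$ has local degree $r$ there.

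Thus $f$ is a developing map with a single branch point, of order $r-1=3g-3$. Every edge of $\mathcal G$ is an admissible loop, and Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\subsection{Strata of small degree}\label{ssec:small}
We end with two families of examples. The first shows that the bound in Theorem \ref{thm:B}(i) cannot be raised above $g+1$. For $g\ge3$ it also shows that the fixed point is needed in Theorem \ref{thm:B}(iii).

\begin{prop}\label{prop:affine}
In every genus, some non-Hitchin Anosov representation is realised in a stratum of degree at most $g+1$.
\end{prop}

\begin{proof}
Let $\rho_0\colon\Gamma\to\mathrm{SL}(2,\R)$ be a lift of a Fuchsian representation, chosen so that its flat oriented plane bundle $(L,\nabla)$ has Euler number $1-g$. Fix a complex structure on $S$, with canonical bundle $K$. Choose a positively oriented complex structure on the fibres of $L$ which is parallel near a point $p$.

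The operator $d^\nabla$ on $L$-valued $(1,0)$-forms is a real linear Cauchy--Riemann operator on $K\otimes L$. Near $p$ it is the standard $\bar\partial$, so it also defines such an operator on $K\otimes L\otimes\mathcal O(2p)$. This line bundle has degree $g+1$. By the Riemann--Roch theorem \cite[Theorem C.1.10]{MS}, the operator has real index $2(g+1)+2-2g=4$. The vanishing of the residue at $p$ imposes two real conditions. Hence there is a non-zero closed $L$-valued $(1,0)$-form with at most a double pole at $p$ and no residue.

A primitive of this form is a non-constant map $f$ to $\R^2$, defined on $\widetilde S$ away from the lifts of $p$. It is equivariant for an affine action with linear part $\rho_0$. Regard $\R^2$ as an open hemisphere of $\Sp$, and this action as a representation
\[
\rho=\begin{pmatrix}\rho_0&*\\0&1\end{pmatrix}.
\]
Conjugates of $\rho$ converge to the Anosov representation $\rho_0\oplus1$, so $\rho$ is Anosov. It is reducible, and hence not Hitchin.

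By Lemma \ref{lem:stoilow}, $f$ is locally a branched covering. If the form has no pole, then $f$ is a developing map with values in the hemisphere, and $s_f^2=1-g$.

Otherwise $f$ has a simple pole at each lift of $p$. It then maps a small punctured disc around the pole homeomorphically onto the exterior of a Jordan curve in $\R^2$. Redefine $f$ on the whole disc, equivariantly, as a homeomorphism onto the corresponding side of that curve in $\Sp$. The result is a developing map. Its section differs by one copy of $F$ from a section with values in the hemisphere, so $s_f^2=3-g$. In both cases \eqref{eq:euler} gives $\deg\mu\le g+1$.
\end{proof}

For the second family, parity is the only obstruction in every degree.

\begin{prop}\label{prop:so21}
Let $\rho\colon\Gamma\to\mathrm{SO}_0(2,1)\subset\SL$ be non-elementary, and let $\mu$ be any signature. Then $\rho$ is realised in $\St\mu$ if and only if $\deg\mu\equiv w_2(\rho)\pmod2$.
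\end{prop}

\begin{proof}
Necessity is Lemma \ref{lem:euler}. Let $\Omega^\pm\subset\Sp$ be the two discs of time-like rays. The closed band between them is foliated by the half great circles which leave a point $u\in\partial\Omega^+$ tangentially, in the positive direction, and end at $-u$. Collapsing these leaves gives a map $\kappa\colon\Sp\to\mathbb{CP}^1$, equivariant for $\mathrm{SO}_0(2,1)\cong\mathrm{PSL}(2,\R)$. It sends $\Omega^\pm$ homeomorphically onto the two half-planes, preserving orientation.

Here $w_2(\rho)$ is the Euler number of $\rho$ modulo two, which is the obstruction to lifting $\rho$ to $\mathrm{SL}(2,\mathbb C)$. If $\deg\mu\equiv w_2(\rho)$, then \cite[Theorem 1.1]{LF} gives a branched complex projective structure of signature $\mu$ and holonomy $\rho$. After moving the branch points, its developing map $\varphi$ has no critical value on $\mathbb{RP}^1$.

The fibre product $\{(y,x)\in\widetilde S\times\Sp:\varphi(y)=\kappa(x)\}$ is obtained from $\widetilde S$ by thickening each component of the one-manifold $\varphi^{-1}(\mathbb{RP}^1)$ to a band. It is therefore equivariantly homeomorphic to $\widetilde S$. Its projection to $\Sp$ is a developing map of signature $\mu$.
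\end{proof}

Non-elementary representations into $\mathrm{SO}_0(2,1)$ with Euler numbers $0$ and $1$ lie in the two non-Hitchin components of the character variety. Hence the Barbot component contains representations realised in degree at most one, and also representations whose least degree is $3g-3$.

\begin{thebibliography}{GKM}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bar]{Bar} T. Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. \textbf{14} (2010), 153--191.

\bibitem[BCP]{BCP} J. Brum, L. Carvajales and R. Potrie, \emph{Some deformation invariants of Anosov surface groups in $\mathrm{SL}_3(\R)$}, arXiv:2612.20756.

\bibitem[CDF]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{Branched projective structures with Fuchsian holonomy}, Geom. Topol. \textbf{18} (2014), 379--446.

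\bibitem[FR1]{FR1} G. Faraco and N. Rungi, preprint on the geometrisation of representations into $\SL$, companion to \cite{FR2}. Its results are quoted here as reported in \cite{FR2}.

\bibitem[FR2]{FR2} G. Faraco and N. Rungi, \emph{Branched real projective structures on surfaces, cyclic Higgs bundles and Anosov representations}, arXiv:2611.12101.

\bibitem[GKM]{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. \textbf{151} (2000), 625--704.

\bibitem[Gol]{Gol} W. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987), 297--326.

\bibitem[KN]{KN} F. Kassel and A. Nolte, \emph{Topological aspects of Anosov representations}, arXiv:2612.51195.

\bibitem[Lab]{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

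\bibitem[LF]{LF} T. Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, J. Topol. \textbf{16} (2023); arXiv:2103.11451.

\bibitem[LL1]{LL1} T.-J. Li and A. Liu, \emph{General wall crossing formula}, Math. Res. Lett. \textbf{2} (1995), 797--810.

\bibitem[LL2]{LL2} T.-J. Li and A. Liu, \emph{The equivalence between SW and Gr in the case where $b^+=1$}, Internat. Math. Res. Notices (1999), 335--345.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[Nag]{Nag} M. Nagata, \emph{On self-intersection number of a section on a ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem[Nat]{Nat} S. Natanzon, \emph{Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}, Transl. Math. Monogr. 225, American Mathematical Society, 2004.

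\bibitem[Tau]{Tau} C. H. Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem[Zh]{Zh} W. Zhang, \emph{Moduli space of $J$-holomorphic subvarieties}, Selecta Math. \textbf{27} (2021); arXiv:1601.07855.

\end{thebibliography}

\end{document}
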